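\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}

\title{Tur\'an-goodness and Tur\'an-stability beyond\\ five times the maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $H$ is $K_{r+1}$-Tur\'an-good if no large $K_{r+1}$-free graph has more copies of $H$ than the Tur\'an graph $T_r(n)$ of the same order. It is $K_{r+1}$-Tur\'an-stable if all nearly extremal graphs are close to $T_r(n)$.

We prove that every graph $H$ with an edge has both properties, with $T_r(n)$ as the unique extremal graph, whenever $r>5\Delta(H)$ or $r\ge\frac53v(H)$. This improves the conditions $r\ge4v(H)^3+11v(H)^2$ of Yang, $r\ge168e(H)$ of Wang, Kang and Zhao, and $r\ge Cv(H)$, with $C$ unspecified, of Zhao, Kang and Wang. It confirms a conjecture of Lidick\'y and Murphy for graphs with $\Delta(H)\le v(H)/5$, and is within a factor $5/3$ of that conjecture in general. We also show that the constant $5$ cannot be lowered below $1/\ln2$.
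\end{abstract}

\section{Introduction}

We write $v(H)$, $e(H)$ and $\Delta(H)$ for the order, size and maximum degree of a graph $H$. The Tur\'an graph $T_r(n)$ is the balanced complete $r$-partite graph of order $n$. By Tur\'an's theorem, it has the most edges among $K_{r+1}$-free graphs of that order. Alon and Shikhelman~\cite{AS} began the general study of $\ex(n,H,F)$, the largest number of copies of $H$ in an $F$-free graph on $n$ vertices.

Following Gerbner and Palmer~\cite{GP}, we call $H$ \emph{$K_{r+1}$-Tur\'an-good} if $T_r(n)$ attains $\ex(n,H,K_{r+1})$ for all large $n$, and \emph{strictly} so if no other graph does. We call $H$ \emph{$K_{r+1}$-Tur\'an-stable} if every $n$-vertex $K_{r+1}$-free graph with $\ex(n,H,K_{r+1})-o(n^{v(H)})$ copies of $H$ can be turned into $T_r(n)$ by changing $o(n^2)$ pairs.

Gerbner and Palmer conjectured that each $H$ is $K_{r+1}$-Tur\'an-good once $r$ is large. Morrison, Nir, Norin, Rz\k{a}\.zewski and Wesolek~\cite{MNNRW} proved this for $r\ge300v(H)^9$, and Gerbner and Hama Karim~\cite{GK} obtained stability in the same range. Three recent papers lowered the threshold. In these statements $H$ has at least one edge.

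\begin{theorem}[Yang~\cite{Yang}]\label{thm:yang}
If $r\ge4v(H)^3+11v(H)^2$, then $H$ is $K_{r+1}$-Tur\'an-good and $K_{r+1}$-Tur\'an-stable.
\end{theorem}

\begin{theorem}[Wang, Kang and Zhao~\cite{WKZ}]
If $r\ge168e(H)$, then $H$ is strictly $K_{r+1}$-Tur\'an-good and $K_{r+1}$-Tur\'an-stable.
\end{theorem}

\begin{theorem}[Zhao, Kang and Wang~\cite{ZKW}]\label{thm:zkw}
There is an absolute constant $C$ such that $H$ is strictly $K_{r+1}$-Tur\'an-good whenever $r\ge Cv(H)$.
\end{theorem}

The expected threshold is the following; we use the formulation in~\cite{MNNRW}.

\begin{conjecture}[Lidick\'y and Murphy~\cite{LM}]\label{conj}
If $r\ge v(H)+1$, then $H$ is $K_{r+1}$-Tur\'an-good.
\end{conjecture}

This would be asymptotically sharp, since the star $K_{1,p}$ is not $K_{r+1}$-Tur\'an-good for $p\ge r+\lceil\sqrt{2r}\rceil$, by a result of Bollob\'as and Nikiforov~\cite{BN}.

All the thresholds above grow with the order of $H$. Our first theorem removes this dependence, and our second gives a small constant for graphs of large degree.

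\begin{theorem}\label{thm:degree}
Let $H$ be a graph with at least one edge and let $r>5\Delta(H)$. Then $H$ is strictly $K_{r+1}$-Tur\'an-good and $K_{r+1}$-Tur\'an-stable.
\end{theorem}

\begin{theorem}\label{thm:order}
Let $H$ be a graph with at least one edge and let $r\ge\frac53v(H)$. Then $H$ is strictly $K_{r+1}$-Tur\'an-good and $K_{r+1}$-Tur\'an-stable.
\end{theorem}

Since $\Delta(H)\le\min\{e(H),v(H)-1\}$, Theorem~\ref{thm:degree} implies Theorems~\ref{thm:yang}--\ref{thm:zkw}. It also proves Conjecture~\ref{conj} whenever $\Delta(H)\le v(H)/5$. We do not settle the conjecture in full; Section~\ref{sec:remarks} describes the range that is left.

Cliques and stars might suggest that $r>\Delta(H)$ is enough. Our last theorem shows that it is not.

\begin{theorem}\label{thm:lower}
Let $\ln2<\theta\le1$. For every sufficiently large $r$ there is a bipartite graph $H$ with $\Delta(H)\le\theta r$ that is not $K_{r+1}$-Tur\'an-good.
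\end{theorem}

For Theorem~\ref{thm:degree} we study an extremal graphon. Induction on $H$ bounds its minimum degree. A second-derivative form of Zykov symmetrization then shows that it is complete multipartite. The point is that the correlations between distant vertices of $H$ can be collected into a square and discarded, so the cluster expansion of~\cite{ZKW} is not needed. For Theorem~\ref{thm:order} we embed a vertex of maximum degree first and apply induction inside the neighborhood of its image.

\medskip\noindent\textbf{Notation.}
Throughout, $h=v(H)$, and $d_u$ is the degree of $u$ in $H$. We write $\inj(H,G)$ for the number of injective homomorphisms from $H$ to $G$, and $t(H,G)$ for the probability that a random map $V(H)\to V(G)$ is a homomorphism. Thus $t(H,K_r)=P_H(r)/r^h$, where $P_H$ is the chromatic polynomial. For a vertex $x$ of a host graph, $U(x)$ is the complement of its neighborhood $N(x)$, so $x\in U(x)$. Sums over pairs of vertices are over ordered pairs.

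Section~\ref{sec:prelim} treats colorings and reduces the exact problem to a density problem. Theorems~\ref{thm:degree}, \ref{thm:order} and~\ref{thm:lower} are proved in Sections~\ref{sec:degree}, \ref{sec:order} and~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

We use two classical theorems.

\begin{theorem}[Erd\H{o}s and Simonovits, see~\cite{Sim}]\label{thm:ES}
An $n$-vertex $K_{r+1}$-free graph with $e(T_r(n))-o(n^2)$ edges can be turned into $T_r(n)$ by changing $o(n^2)$ pairs.
\end{theorem}

\begin{theorem}[Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES}]\label{thm:AES}
An $n$-vertex $K_{r+1}$-free graph with minimum degree greater than $\frac{3r-4}{3r-1}n$ is $r$-partite.
\end{theorem}

For $p=(p_1,\dots,p_r)$, let $\Pi(p)=\sum_c\prod_vp_{c(v)}$, where $c$ runs over the proper $r$-colorings of $H$. A \emph{$p$-coloring} is a proper coloring chosen with probability proportional to its term in this sum. Let $\Gamma$ be the subgraph induced by the colors $1$ and $2$. Let $M_\ell(u)$ be the expected number of vertices at distance $\ell$ from $u$ in $\Gamma$, the number being zero when $u\notin\Gamma$.

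\begin{lemma}\label{lem:kempe}
Let $\Delta\ge\max\{\Delta(H),1\}$ and $(2\Delta-1)\beta<1$. Let $p$ be a probability vector with entries at most $\beta$ and with $p_1,p_2>0$. Then for every vertex $u$,
\[
\sum_{\ell\ge2}(-1)^\ell M_\ell(u)\ge0\qquad\text{and}\qquad\sum_{\ell\ge1}(-1)^\ell M_\ell(u)\le0,
\]
and the second inequality is strict if $d_u\ge1$.
\end{lemma}

\begin{proof}
Greedy coloring shows that $M_1(u)>0$ if $d_u\ge1$. So it suffices to prove that $M_{\ell+1}(u)\le\frac{(\Delta-1)\beta}{1-\Delta\beta}M_\ell(u)$ for $\ell\ge1$, as this factor is less than $1$.

For an edge $wv$ with $v\ne u$, let $\mathcal E_{w,v}$ be the event that, in $\Gamma-v$, the vertex $w$ is at distance $\ell$ from $u$ and no neighbor of $v$ is closer to $u$. This event does not depend on the color of $v$. If $v$ is at distance $\ell+1$ from $u$ in $\Gamma$, then some $\mathcal E_{w,v}$ holds and $v$ has the color in $\{1,2\}\setminus\{c(w)\}$. Given all other colors, $v$ receives a specified color with probability at most $\beta/(1-\Delta\beta)$. Hence
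\[
M_{\ell+1}(u)\le\frac{\beta}{1-\Delta\beta}\sum_{w,v}\Prb(\mathcal E_{w,v}).
\]
On $\mathcal E_{w,v}$, the vertex $w$ is at distance $\ell$ from $u$ in $\Gamma$, and $v$ is not its predecessor on a shortest path. So each such $w$ is counted at most $\Delta-1$ times.
\end{proof}

The next proof balances two colors through the components of $\Gamma$, as Fadnavis~\cite{Fad} and Yang~\cite{Yang} did for claw-free graphs.

\begin{lemma}\label{lem:balance}
Let $H$ have an edge, let $\Delta\ge\Delta(H)$ and $(2\Delta-1)\beta<1$, and let $p$ be a probability vector with entries at most $\beta$. If $p_1>p_2$, then replacing both by their average strictly increases $\Pi(p)$.
\end{lemma}

\begin{proof}
Let $p_1=s+\tau$ and $p_2=s-\tau$ vary with $\tau>0$, in the range where $0<p_2<p_1\le\beta$. Group the colorings by $V(\Gamma)$ and the colors outside it. Each group contributes a constant times $\prod(p_1^ap_2^b+p_1^bp_2^a)$, where the product is over the components of $\Gamma$ and $a\ge b$ are the sizes of the two sides. Put $k=a-b$ and $e^{2y}=p_1/p_2$. Since $\tanh ky\le k\tanh y=k\tau/s$,
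\[
\frac{d}{d\tau}\ln(p_1^ap_2^b+p_1^bp_2^a)=\frac{ks\tanh ky-(a+b)\tau}{p_1p_2}\le\frac{\tau(k^2-a-b)}{p_1p_2}.
\]
Now $k^2-a-b$ is the sum of $(-1)^{\mathrm{dist}(u,v)}$ over pairs of distinct vertices of the component. By Lemma~\ref{lem:kempe},
\[
\frac{d}{d\tau}\ln\Pi\le\frac{\tau}{p_1p_2}\sum_u\sum_{\ell\ge1}(-1)^\ell M_\ell(u)<0.
\]
The lemma follows, by continuity if $p_2=0$.
\end{proof}

For a uniformly random proper $r$-coloring $c$, let $m_v$ be the expected number of vertices $u\ne v$ with $c(u)=c(v)$.

\begin{lemma}\label{lem:uniform}
Let $H$ have an edge.
\begin{enumerate}
\item[(i)] If $r\ge2\Delta(H)$, then $rm_v\ge h-1-d_v$ for every $v$.
\item[(ii)] If $r\ge\min\{2\Delta(H),h\}$, then $r\sum_vm_v<h(h-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\ne v$, the symmetry of the colors gives
\begin{equation}\label{eq:pair}
\Prb(c(u)=c(v)=1)-\Prb(c(u)=1,\ c(v)=2)=\frac{r\,\Prb(c(u)=c(v))-1}{r(r-1)}.
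\end{equation}
We may swap the two colors on any component of $\Gamma$. So the left side is half the expectation of $(-1)^{\mathrm{dist}_\Gamma(u,v)}$, which we read as $0$ unless $u$ and $v$ lie in one component. Summing over the non-neighbors $u$ of $v$, and then over all $u\ne v$, we get
\[
rm_v-(h-1-d_v)=\binom r2\sum_{\ell\ge2}(-1)^\ell M_\ell(v),\qquad rm_v-(h-1)=\binom r2\sum_{\ell\ge1}(-1)^\ell M_\ell(v).
\]
If $r\ge2\Delta(H)$, then Lemma~\ref{lem:kempe} with $\beta=1/r$ gives (i) and (ii). If $r\ge h$, then conditioning on the colors outside $v$ gives $m_v\le(h-1-d_v)/(r-d_v)\le(h-1)/r$, and the last inequality is strict when $d_v\ge1$.
\end{proof}

Our main task will be to verify two statements about densities.
\begin{enumerate}
\item[(A)] Every $K_{r+1}$-free graph $G$ satisfies $t(H,G)\le t(H,K_r)$.
\item[(B)] If the graphs $G_i$ are $K_{r+1}$-free and $t(H,G_i)\to t(H,K_r)$, then $t(K_2,G_i)\to1-1/r$.
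\end{enumerate}
The passage from these to an exact result follows the usual stability method.

\begin{lemma}\label{lem:exact}
Let $H$ have an edge and let $r\ge\min\{2\Delta(H),h\}$. If \textup{(A)} and \textup{(B)} hold, then $H$ is strictly $K_{r+1}$-Tur\'an-good and $K_{r+1}$-Tur\'an-stable.
\end{lemma}

\begin{proof}
Note that $H$ is $r$-colorable, and that $\inj(H,G)=t(H,G)n^h+O(n^{h-1})$ for $n$-vertex graphs $G$. So stability follows from (A), (B) and Theorem~\ref{thm:ES}.

Let $G$ be extremal and $n$ large. By stability, $G$ differs in $o(n^2)$ pairs from a copy of $T_r(n)$ with parts $V_1,\dots,V_r$. Let $I(x)$ count the injective homomorphisms from $H$ whose image contains $x$. Replacing $x$ by a twin of a vertex that maximizes $I$ creates no $K_{r+1}$. By extremality, every $x$ therefore satisfies
\[
I(x)\ge\max I-h^2n^{h-2}\ge(h\,t(H,K_r)-o(1))n^{h-1}.
\]
Put $y_i=|N(x)\cap V_i|/|V_i|$. Uniformly in $x$, we have $I(x)=(\Phi(y)+o(1))n^{h-1}$, where
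\[
\Phi(y)=r^{1-h}\sum_v\sum_c\prod_{u\in N_H(v)}y_{c(u)}
\]
and $c$ runs over the proper $r$-colorings of $H-v$. Since $N(x)$ contains no $K_r$, we have $\prod_iy_i=o(1)$; say $y_1=o(1)$. On the face $y_1=0$ of $[0,1]^r$, the function $\Phi$ has maximum $h\,t(H,K_r)$, attained only at $(0,1,\dots,1)$. Thus $G$ has minimum degree at least $(1-1/r-o(1))n$.

By Theorem~\ref{thm:AES}, $G$ is $r$-partite. Its parts have sizes $n_i=n/r+o(n)$, and each vertex misses only $o(n)$ vertices outside its own part. Adding a missing crossing edge would create a copy of $H$, so $G$ is complete $r$-partite.

Finally, $\inj(H,K_{n_1,\dots,n_r})$ is a symmetric polynomial $Q$ in the $n_i$ with leading form $\Pi$. By symmetry,
\[
Q(n_1-1,n_2+1,n_3,\dots)-Q(n_1,n_2,n_3,\dots)=(n_1-n_2-1)R(n_1,\dots,n_r)
\]
for a polynomial $R$ of degree at most $h-2$. Its part of degree $h-2$ is $(\partial_2\Pi-\partial_1\Pi)/(n_1-n_2)$. By \eqref{eq:pair} and Lemma~\ref{lem:uniform}(ii), the value of this part at $(1,\dots,1)$ is
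\[
\partial_1\partial_2\Pi-\partial_1^2\Pi=\frac{P_H(r)}{r(r-1)}\Big(h(h-1)-r\sum_vm_v\Big)>0.
\]
So $R>0$ at the part sizes of $G$, and $n_1\ge n_2+2$ would contradict extremality. The same holds for any two parts, so $G=T_r(n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:degree}}\label{sec:degree}

We use graphons; see~\cite{Lov}. A graphon $W$ is \emph{$K_{r+1}$-free} if $t(K_{r+1},W)=0$. We need two standard facts. First, every sequence of graphons has a subsequence along which all densities converge to those of a graphon. Second, a symmetric measurable $[0,1]$-valued kernel on any probability space has the same densities as some graphon.

\begin{proposition}\label{prop:graphon}
Let $\Delta\ge2$, $r>5\Delta$ and $\Delta(H)\le\Delta$. Then $t(H,W)\le t(H,K_r)$ for every $K_{r+1}$-free graphon $W$. If $H$ has an edge, then equality holds only if $W$ is balanced complete $r$-partite.
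\end{proposition}

We argue by induction on $h$, and may assume that $H$ has an edge. Let $W_0$ be any $K_{r+1}$-free graphon maximizing $t(H,\cdot)$; one exists by the first fact. Let $W$ be the indicator function of $\{W_0>0\}$, which is also a $K_{r+1}$-free maximizer. We regard $W$ as a loopless Borel graph on $[0,1]$ with Lebesgue measure $\mu$. Put
\[
Z=t(H,W)\ge t(H,K_r)>0,\qquad\beta=\operatorname{ess\,sup}_x\mu(U(x)).
\]

Let $\phi$ be a random homomorphism from $H$ to $W$, that is, a $\mu^h$-random map conditioned on being a homomorphism. Its coordinate $\phi(v)$ has density $p_v$, where $Zp_v(x)$ is the measure of the homomorphisms from $H-v$ that map $N_H(v)$ into $N(x)$. Let $L_v$ be the common neighborhood of $\phi(N_H(v))$. Given the other coordinates, $\phi(v)$ is uniform on $L_v$, and almost surely
\begin{equation}\label{eq:avail}
\mu(L_v)\ge1-\Delta\beta.
\end{equation}

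For bounded $g$ with mean zero and small $|\tau|$, replacing $\mu$ by $(1+\tau g)\mu$ keeps $W$ free of $K_{r+1}$. So the derivative of the density of $H$ at $\tau=0$ vanishes, and therefore
\begin{equation}\label{eq:first}
\sum_vp_v(x)=h
\end{equation}
for almost every $x$. Call $x$ \emph{typical} if \eqref{eq:first} holds and the copies of $K_r$ in $N(x)$ have measure zero, and if $\mu(U(x))\le\beta$. Almost every point is typical.

\subsection{Minimum degree}

The idea of bounding the minimum degree by induction on $H-v$ also appears in~\cite{WKZ}.

\begin{lemma}\label{lem:mindeg}
We have $\beta<1/(3\Delta+2)$.
\end{lemma}

\begin{proof}
Put $\rho_v=r/(r-d_v)$ and $\Sigma=\sum_v(\rho_v-1)=\sum_vd_v/(r-d_v)>0$. For nonempty $J\subseteq V(H)$, induction and greedy coloring give
\begin{equation}\label{eq:delete}
t(H-J,W)\le t(H-J,K_r)\le Z\prod_{v\in J}\rho_v.
\end{equation}

Let $0<\alpha<\beta$. Choose a typical $x$ and a set $A\subseteq U(x)$ of measure $\alpha$, and let $X_v$ be the number of neighbors of $v$ that $\phi$ maps into $A$. The homomorphisms from $H-v$ that send some neighbor of $v$ into $U(x)$ have measure $t(H-v,W)-Zp_v(x)$. This is at least $Z\,\Prb(X_v\ge1)$. So \eqref{eq:first} and \eqref{eq:delete} give
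\begin{equation}\label{eq:bonf}
\Sigma=\sum_v(\rho_v-p_v(x))\ge\sum_v\Prb(X_v\ge1)\ge\sum_v\E X_v-\sum_v\E\binom{X_v}2.
\end{equation}
For typical $y$, the numbers $\rho_u-p_u(y)$ are nonnegative and sum to $\Sigma$. Also $\sum_ud_u\rho_u=r\Sigma$. Hence $\sum_ud_up_u(y)\ge(r-\Delta)\Sigma$, and integrating over $A$ yields
\begin{equation}\label{eq:mean}
\sum_v\E X_v\ge b\Sigma,\qquad\text{where } b=\alpha(r-\Delta).
\end{equation}

We bound the last sum in \eqref{eq:bonf} in two ways. By \eqref{eq:delete}, two given vertices are both mapped into $A$ with probability at most $\alpha^2r^2/(r-\Delta)^2$. Also $\sum_vd_v^2\le\Delta(r-\Delta)\Sigma$. Therefore
\[
1\ge b-\frac{\Delta r^2}{2(r-\Delta)^3}b^2\ge b-\frac{25}{128}b^2.
\]
This fails for $b=3/2$, so $\beta\le3/(2(r-\Delta))<3/(8\Delta)$.

Now \eqref{eq:avail} gives $\E\binom{X_v}2\le\frac{(\Delta-1)\alpha}{2(1-\Delta\beta)}\E X_v$. Insert this and \eqref{eq:mean} into \eqref{eq:bonf}, use $r-\Delta\ge4\Delta+1$, and let $\alpha\to\beta$. We obtain
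\[
F(\beta):=(4\Delta+1)\beta\Big(1-\frac{(\Delta-1)\beta}{2(1-\Delta\beta)}\Big)\le1.
\]
The function $F$ is concave on $[0,1/\Delta)$. Since $\Delta\ge2$,
\[
F\Big(\frac1{3\Delta+2}\Big)=\frac{12\Delta^2+23\Delta+5}{12\Delta^2+20\Delta+8}>1,\qquad F\Big(\frac3{8\Delta}\Big)>\frac32\cdot\frac7{10}>1.
\]
So $\beta$ does not lie between these two points, and the lemma follows.
\end{proof}

\subsection{Symmetrization}

\begin{lemma}\label{lem:sym}
For every typical $y$, the edges of $W$ inside $U(y)$ have measure zero.
\end{lemma}

\begin{proof}
Put $A=U(y)$ and $\alpha=\mu(A)\le\beta$; we may assume $\alpha>0$. Let $S=\phi^{-1}(A)$ and
\[
R=\sum_{(u,v):\,uv\in E(H)}\Prb(u,v\in S).
\]
If the lemma fails, then $R>0$, because any image of one edge of $H$ can be extended greedily.

Let $\sigma=\delta_y-\alpha^{-1}\mu|_A$, where $\delta_y$ is the point mass at $y$, and put $\gamma_v=\sigma(L_v)/\mu(L_v)$. For $0\le\tau\le\alpha$, the measure $\mu+\tau\sigma$ is a probability measure. Under it $W$ is still $K_{r+1}$-free, since $y$ is typical and has no loop. So the density of $H$ under this measure is a polynomial in $\tau$ which is at most $Z$ on $[0,\alpha]$. By \eqref{eq:first}, its linear coefficient is
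\begin{equation}\label{eq:linear}
Z\sum_v\E\gamma_v=Z\sum_v\Big(p_v(y)-\frac1\alpha\int_Ap_v\Big)=0.
\end{equation}
Hence its second derivative at $0$ is nonpositive.

This derivative is a sum over pairs $(u,v)$ of distinct vertices, in which $u$ and $v$ are integrated against $\sigma$ and the other vertices against $\mu$. An adjacent pair contributes $Z\,\Prb(u,v\in S)/\alpha^2$, because $y$ has no neighbor in $A$. A nonadjacent pair contributes $Z\,\E[\gamma_u\gamma_v]$. Moreover,
\[
\sum_{\substack{u\ne v\\uv\notin E(H)}}\gamma_u\gamma_v=\Big(\sum_v\gamma_v\Big)^2-\sum_v\gamma_v^2-\sum_{(u,v):\,uv\in E(H)}\gamma_u\gamma_v\ge-(\Delta+1)\sum_v\gamma_v^2.
\]
Since $|\sigma(L_v)|\le1$, we have $|\gamma_v|\le1/(1-\Delta\beta)$ by \eqref{eq:avail}. Thus
\begin{equation}\label{eq:second}
\frac R{\alpha^2}\le\frac{\Delta+1}{1-\Delta\beta}\sum_v\E|\gamma_v|.
\end{equation}

If $v$ has no neighbor in $S$, then $y\in L_v$ and $\gamma_v\ge0$. Otherwise $-\alpha\gamma_v=\mu(L_v\cap A)/\mu(L_v)$, which is the probability that $v\in S$ given the other coordinates. So the negative parts of the $\gamma_v$ satisfy
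\[
\sum_v\E\gamma_v^-=\frac1\alpha\sum_v\Prb\big(v\in S,\ N_H(v)\cap S\ne\varnothing\big)\le\frac R\alpha.
\]
By \eqref{eq:linear}, it follows that $\sum_v\E|\gamma_v|\le2R/\alpha$. If $R>0$, then \eqref{eq:second} gives $1-\Delta\beta\le2(\Delta+1)\beta$, contrary to Lemma~\ref{lem:mindeg}.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Proposition~\ref{prop:graphon}]
By Lemma~\ref{lem:sym}, the triples spanning exactly one edge of $W$ have measure zero. Equivalently, $W$ is complete multipartite up to a null set. As $W$ is $K_{r+1}$-free, it has at most $r$ parts. Their measures, padded with zeros, form a probability vector $p$ of length $r$ with entries at most $\beta$, and $Z=\Pi(p)$. By Lemmas~\ref{lem:mindeg} and~\ref{lem:balance}, maximality forces $p$ to be uniform. So $Z=t(H,K_r)$. Finally, $W_0\le W$ and $t(H,W_0)=t(H,W)$, which forces $W_0=W$ almost everywhere.
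\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
If $\Delta(H)=1$, then $t(H,G)=t(K_2,G)^{e(H)}$, and (A) and (B) follow from Tur\'an's theorem. Otherwise Proposition~\ref{prop:graphon} gives (A). Applied to subsequential limits of the $G_i$, it also gives (B). Now use Lemma~\ref{lem:exact}.
\end{proof}

\section{Proof of Theorem~\ref{thm:order}}\label{sec:order}

\subsection{Degrees and independent sets}

The next inequality is a local form of a bound of Fajtlowicz~\cite{Faj}, and was conjectured by Kelly and Postle~\cite{KP}. We recall that Abiad, Kumar and Pragada announced a proof by a Motzkin--Straus type inequality. We claim no novelty for the lemma or for that method, and include a proof for completeness.

\begin{lemma}\label{lem:KP}
Let $G$ be $K_{r+1}$-free, and let $a(x)$ be the largest size of an independent set containing $x$. Then $\sum_x2/(|U(x)|+a(x))\le r$.
\end{lemma}

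\begin{proof}
Write $\xi(X)=\sum_{x\in X}\xi_x$. Let $\xi$ minimize $Q(\xi)=\sum_x\xi_x\big(\xi(U(x))+a(x)\xi_x\big)$ over probability vectors, with minimum $\lambda$ and support $S$. Then $\xi(U(x))+a(x)\xi_x=\lambda$ for all $x\in S$. Among the maximum cliques of $G[S]$, choose $K$ to maximize $\sum_{x\in K}a(x)\xi_x$.

Every $y\in S$ lies in $U(x)$ for some $x\in K$. Let $S_x$ be the set of $y\in S$ for which $x$ is the only such vertex. Since $K$ is maximum, $S_x$ is independent. For $y\in S_x$, exchanging $x$ for $y$ shows that $|S_x|\xi_y\le a(y)\xi_y\le a(x)\xi_x$. Hence $\xi(S_x)\le a(x)\xi_x$, and
\[
r\lambda\ge\sum_{x\in K}\big(\xi(U(x))+\xi(S_x)\big)\ge2.
\]
By homogeneity, $Q(\xi)\ge\frac2r(\sum_x\xi_x)^2$ for every $\xi\ge0$. Take $\xi_x=1/(|U(x)|+a(x))$. Then $2\xi_x\xi_y\le\xi_x^2+\xi_y^2$ gives $Q(\xi)\le\sum_x\xi_x$, and the lemma follows.
\end{proof}

\subsection{A comparison polynomial}

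Let $r\ge h$ and $q=r-1$. Fix a vertex $v$ of degree $\Delta=\Delta(H)\ge1$. Let $F$ be the set of the $f=h-1-\Delta$ other vertices not adjacent to $v$.

We color $H-v$ with colors $1,\dots,q$ of weight $b$, a color $r$ of weight $w$, and a color $*$ of weight $z$. A coloring is \emph{admissible} if the colors $r$ and $*$ occur only on $F$, and every color class other than that of $*$ is independent. Its weight is the product of the weights of the colors at its vertices. The total weight of the admissible colorings is
\[
Y(w,z,b)=\sum_{I,J}w^{|I|}z^{|J|}b^{h-1-|I|-|J|}P(I\cup J).
\]
Here $I,J$ are disjoint subsets of $F$, the set $I$ is independent, and $P(S)$ counts the proper $q$-colorings of $H-v-S$. Greedy extension gives
\begin{equation}\label{eq:ratio}
P(S\cup\{u\})\le P(S)/(q-\Delta)\qquad(u\in F\setminus S).
\end{equation}
Note that $Y(1,0,1)=P_H(r)/r$. For $w,z\ge0$ with $w+z\le r$, define
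\[
\Psi(w,z)=\frac{Y\big(w,z,(r-w-z)/q\big)}{Y(1,0,1)}.
\]
Then $\Psi(w,0)=\sum_ka_kw^k((r-w)/q)^{h-1-k}$, where $a_k$ is the probability that exactly $k$ other vertices share the color of $v$ in a uniformly random proper $r$-coloring. Put
\[
\gamma=-\partial_w\Psi(1,0)=\frac{h-1-rm_v}q\le1,\qquad T(s)=1-\gamma+\frac\gamma s.
\]

\begin{lemma}\label{lem:diag}
We have $\gamma>0$, and $\Psi(w,0)\le T(w)$ for $0<w\le r$, with equality only at $w=1$.
\end{lemma}

\begin{proof}
Write $\Psi(w,0)=\sum_kc_k\Prb(\Bin(h-1,w/r)=k)$, so that $c_k=a_kr^{h-1}q^{k+1-h}/\binom{h-1}k$. We have $c_k=0$ for $k>f$. For $k<f$, \eqref{eq:ratio} gives $(k+1)a_{k+1}\le(f-k)a_k/(q-\Delta)$, and hence
\[
c_{k+1}\le\frac q{q-\Delta}\Big(1-\frac\Delta{h-1-k}\Big)c_k\le c_k.
\]
So $\Psi(w,0)$ is a nonzero nonnegative combination of the functions
\[
B_k(w)=\Prb(\Bin(h-1,w/r)\le k),\qquad0\le k\le h-2.
\]
Since $B_k'(w)=-\frac{h-1}r\Prb(\Bin(h-2,w/r)=k)$, we get $\gamma>0$.

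Put $g(w)=-w^2B_k'(w)$. It suffices to show that $E(w)=B_k(1)+g(1)(1/w-1)-B_k(w)$ is positive for $w\ne1$. We have $E(1)=0$ and $w^2E'(w)=g(w)-g(1)$. The function $g$ is a positive multiple of $w^{k+2}(r-w)^{h-2-k}$, so it increases up to $w=(k+2)r/h\ge2$ and decreases afterwards. Hence $E$ decreases on $(0,1)$, then increases, and then possibly decreases again. Finally,
\[
E(r)=B_k(1)-\Big(1-\frac1r\Big)g(1)\ge\Big(1-\frac{h-1}r\Big)B_k(1)>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:two}
Suppose that $\frac53h\le r\le5\Delta$. Then $\Psi(w,z)\le T(w+z/2)$ for $(w,z)\ne(0,0)$, with equality only at $(1,0)$.
\end{lemma}

\begin{proof}
The hypothesis gives $2h\le r+\Delta$, and so
\begin{equation}\label{eq:room}
q>2f+\Delta.
\end{equation}
Put $s=w+z/2$ and $b=(r-w-z)/q$. By Lemma~\ref{lem:diag}, we may assume $z>0$.

\smallskip\emph{Case 1: $w\ge1$.}
Put $\kappa=\frac{h-1}q-\frac f{q-\Delta}$. We first check that $2\kappa\ge\gamma$, that is,
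\[
h-1+rm_v\ge\frac{2fq}{q-\Delta}.
\]
If $r\ge2\Delta$, the left side is at least $2f+\Delta$ by Lemma~\ref{lem:uniform}(i), and this suffices by \eqref{eq:room}. If $r<2\Delta$, then $\Delta>5h/6>5f$ and $q-\Delta\ge r-h\ge2q/5$. So the right side is at most $5f\le h-1$.

Put $b_0=(r-w)/q\in(0,1]$, so that $b=b_0-z/q$. By \eqref{eq:ratio}, the terms of $Y$ with a given set $I$ of size $k$ sum to at most
\[
w^kP(I)\,b^\Delta\Big(b+\frac z{q-\Delta}\Big)^{f-k}\le w^kP(I)\,b_0^{h-1-k}e^{-\kappa z/b_0},
\]
where we used $1+x\le e^x$ in each factor. Therefore
\[
\Psi(w,z)\le\Psi(w,0)e^{-\kappa z}\le T(w)e^{-\gamma(s-w)}.
\]
The function $T(x)e^{\gamma x}$ has derivative $\gamma e^{\gamma x}(T(x)-x^{-2})$. This is positive for $x>1$, because there $T(x)\ge1/x$. As $s>w\ge1$, we conclude that $\Psi(w,z)<T(s)$.

\smallskip\emph{Case 2: $w<1$.}
Increase $w$ while keeping $s$ fixed, until $z=0$ or $w=1$. By Lemma~\ref{lem:diag} and Case~1, it suffices to show that $\Psi$ increases strictly along the way. At an interior point of the path, let $\ell_w,\ell_z,\ell_b$ be the partial derivatives of $\ln Y$. The derivative of $\ln\Psi$ along the path is $D=\ell_w-2\ell_z+\ell_b/q$. Euler's identity $w\ell_w+z\ell_z+b\ell_b=h-1$ gives
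\begin{equation}\label{eq:euler}
qbD=h-1-r(2\ell_z-\ell_w)+(2w+z)(\ell_z-\ell_w).
\end{equation}

Choose an admissible coloring with probability proportional to its weight. For $u\in F$, let $\Lambda_u$ be the total weight of the colors available to $u$, given the other colors. The weights of all colors sum to $r$, and $w,b\le r/q$, so $\Lambda_u\ge r(q-\Delta)/q$. We have
\[
\ell_z=\sum_{u\in F}\E\frac1{\Lambda_u},\qquad\ell_w=\sum_{u\in F}\E\frac{\mathbf 1[\text{no neighbor of $u$ has color $r$}]}{\Lambda_u}.
\]
The expected number of vertices of color $r$ is $w\ell_w\le\ell_w$, and each has at most $\Delta$ neighbors. Hence
\[
r\ell_z\le\frac{fq}{q-\Delta},\qquad0\le\ell_z-\ell_w\le\frac\Delta{q-\Delta}\,\ell_w.
\]
Thus $\ell_w\ge(1-\Delta/q)\ell_z$, and \eqref{eq:room} gives
\[
r(2\ell_z-\ell_w)\le f\,\frac{q+\Delta}{q-\Delta}<f+\Delta=h-1.
\]
By \eqref{eq:euler}, $D>0$.
\end{proof}

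\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By Lemma~\ref{lem:exact}, it suffices to prove (A) and (B) for all $r\ge\frac53h$. We use induction on $h$, noting that (A) is trivial for edgeless graphs. The case $r>5\Delta$ was settled in Section~\ref{sec:degree}, so let $r\le5\Delta$.

Let $G$ be an $n$-vertex $K_{r+1}$-free graph. For each vertex $x$, choose a largest independent set $C_x$ containing $x$, and put
\[
D_x=U(x)\setminus C_x,\qquad w_x=\frac{r|C_x|}n,\qquad z_x=\frac{r|D_x|}n,\qquad s_x=w_x+\frac{z_x}2.
\]
Lemma~\ref{lem:KP} says that $\frac1n\sum_x1/s_x\le1$. Hence $\frac1n\sum_xT(s_x)\le1$.

Consider a homomorphism from $H$ to $G$ that maps $v$ to $x$. The other vertices mapped into $C_x$ form an independent set $I\subseteq F$, and those mapped into $D_x$ form a set $J\subseteq F$. The graph $H-v-I-J$ is mapped into $G[N(x)]$, which is $K_{q+1}$-free. Since $q\ge\frac53(h-1)$, induction bounds the number of choices for this last map by $(|N(x)|/q)^{h-1-|I|-|J|}P(I\cup J)$. So the number of homomorphisms with $v\mapsto x$ is at most
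\[
Y\big(|C_x|,|D_x|,|N(x)|/q\big)=n^{h-1}\,t(H,K_r)\,\Psi(w_x,z_x).
\]
Summing over $x$, we obtain
\begin{equation}\label{eq:final}
\frac{t(H,G)}{t(H,K_r)}\le\frac1n\sum_x\Psi(w_x,z_x)\le1-\frac1n\sum_x\big(T(s_x)-\Psi(w_x,z_x)\big).
\end{equation}
Lemma~\ref{lem:two} now gives (A).

The function $T(w+z/2)-\Psi(w,z)$ is continuous away from the origin and tends to infinity there. By Lemma~\ref{lem:two}, it is bounded away from zero outside each neighborhood of $(1,0)$. So if the left side of \eqref{eq:final} tends to $1$, then $w_x+z_x=1+o(1)$ for all but a vanishing proportion of the vertices $x$. These vertices have degree $(1-1/r+o(1))n$, which proves (B).
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We first note an inequality. Let $\varphi(x)=(1+x)\ln(1+x)-x\ge0$. Then
\begin{equation}\label{eq:entropy}
\varphi(x)+\varphi(y)+\lambda xy\ge0\qquad(x,y\ge-1,\ 0\le\lambda\le1).
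\end{equation}
By linearity in $\lambda$, it is enough to take $\lambda=1$. The minimum over $x$ is then $\varphi(y)+1-y-e^{-y}$. This function vanishes at $0$ together with its derivative, and it is convex because $1/(1+y)\ge e^{-y}$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $d=\lfloor\theta r\rfloor$. Let $H$ be the union of $d$ independent uniformly random perfect matchings between two sets $L,R$ of size $N$, so that $\Delta(H)\le d$. Implicit constants below depend only on $r$.

Fix an $r$-coloring whose color frequencies on $L$ and $R$ are the probability vectors $a$ and $b$. Suppose that we draw $N$ independent pairs of colors from $a\times b$. With probability at least $(N+1)^{-2r}$ the observed frequencies are exactly $a$ and $b$. In that case the multiset of pairs is distributed as for a random matching. So one random matching is properly colored with probability at most $(N+1)^{2r}(1-\sum_ia_ib_i)^N$.

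A uniformly random coloring has frequencies $a,b$ with probability at most
\[
\exp\Big(-N\sum_i\big(a_i\ln(ra_i)+b_i\ln(rb_i)\big)\Big).
\]
With $x_i=ra_i-1$ and $y_i=rb_i-1$, inequality \eqref{eq:entropy} gives
\[
\sum_i\big(a_i\ln(ra_i)+b_i\ln(rb_i)+da_ib_i\big)=\frac dr+\frac1r\sum_i\Big(\varphi(x_i)+\varphi(y_i)+\frac drx_iy_i\Big)\ge\frac dr.
\]
There are $N^{O(1)}$ pairs $(a,b)$. Hence some outcome $H$ satisfies $t(H,K_r)\le N^{O(1)}e^{-Nd/r}$.

Now let $p$ give weight $\varepsilon$ to one color and equal weights to the other $r-1$. Count only the colorings in which $R$ avoids the first color. Let $X$ be the fraction of $r-1$ colors missed by $d$ independent uniform samples. Each vertex of $L$ has at most $d$ neighbors, so Jensen's inequality gives
\[
\frac1N\ln\Pi(p)\ge\ln(1-\varepsilon)+\E\ln\big(\varepsilon+(1-\varepsilon)X\big).
\]
As $r\to\infty$, we have $X\to e^{-\theta}$ in probability. So the right side tends to
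\[
g(\varepsilon)=\ln(1-\varepsilon)+\ln\big(\varepsilon+(1-\varepsilon)e^{-\theta}\big).
\]
Here $g(0)=-\theta$ and $g'(0)=e^\theta-2>0$. Fix $\varepsilon>0$ with $g(\varepsilon)>-\theta$, then take $r$ large, and then $N$ large. We get $\Pi(p)>t(H,K_r)$. For large $n$, a complete $r$-partite graph with part sizes $p_in+O(1)$ therefore has more copies of $H$ than $T_r(n)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

After Theorems~\ref{thm:degree} and~\ref{thm:order}, Conjecture~\ref{conj} remains open only when $v(H)<r<\frac53v(H)$ and $\Delta(H)\ge r/5$. The loss in Section~\ref{sec:order} comes from ignoring all edges of $H$ that have an end mapped into $D_x$. For multipartite hosts there is no such loss, and we obtain the density inequality in the whole conjectured range.

\begin{proposition}
If $r\ge v(H)$, then $t(H,G)\le t(H,K_r)$ for every $r$-partite graph $G$.
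\end{proposition}

\begin{proof}
We may assume that $H$ has an edge and that $G$ is complete multipartite. Then every $D_x$ is empty, and every $G[N(x)]$ is $(r-1)$-partite. Induction on $h$ gives \eqref{eq:final} as before, and Lemma~\ref{lem:diag} finishes the proof.
\end{proof}

Taking $G=K_{r-1}$ recovers, for integers $r\ge h$, Dong's inequality $P_H(r-1)/(r-1)^h\le P_H(r)/r^h$~\cite{Dong}. Lemma~\ref{lem:balance} with $\beta=1/(r-1)$ gives the same inequality for all integers $r>2\Delta(H)$. Zhao, Kang and Wang~\cite{ZKW} proved it for all real $r\ge C\Delta(H)$, with $C$ unspecified.

Finally, let $c^*$ be the infimum of the constants $c$ such that every graph $H$ of sufficiently large maximum degree is $K_{r+1}$-Tur\'an-good for all $r\ge c\Delta(H)$. We have shown that $1/\ln2\le c^*\le5$. Is $c^*=1/\ln2$?

\end{document}
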